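\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\def\bar{\overline}
\def\e{\varepsilon}
\def\EU{\operatorname{EU}}
\def\FU{\operatorname{FU}}
\def\GU{\operatorname{GU}}
\def\GL{\operatorname{GL}}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}

\title[Commutators of relative elementary unitary groups]
{A short proof of the generation theorem for commutators of
relative elementary unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(I,\Gamma)$ and $(J,\Delta)$ be form ideals of an arbitrary form
ring, and let $n\ge3$. Vavilov and Zhang proved that
$[\EU(2n,I,\Gamma),\EU(2n,J,\Delta)]$ is generated by the elementary
conjugates of level $(I,\Gamma)\circ(J,\Delta)$ together with the
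elementary commutators in one short and one long position. We give a
short, self-contained proof. It rests on the three subgroup lemma and
on the fact that the elementary unitary group is generated by a family
of root subgroups no two of which are opposite. The same fact gives a
short proof of the Stein--Tits--Vaserstein generation of relative
elementary subgroups, which is therefore not assumed.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give a simpler proof of the main theorem
of Vavilov and Zhang \cite{VZ}, which describes generators for the
mixed commutator of two relative elementary subgroups in Bak's unitary
group. Numbered references to \cite{VZ} follow its arXiv version.

\subsection{Earlier results}
Let $(A,\Lambda)$ be a form ring and $n\ge3$. For a form ideal
$(I,\Gamma)$, the group $\FU(2n,I,\Gamma)$ is generated by the
elementary transvections $T_{ij}(a)$ of level $(I,\Gamma)$, and
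$\EU(2n,I,\Gamma)$ is its normal closure in $\EU(2n,A,\Lambda)$.
Following \cite{VZ}, we write $a\in(I,\Gamma)$ for a parameter of
$T_{ij}$ to mean that $a\in I$ in a \emph{short} position $j\ne\pm i$,
and that $a\in\lambda_i\Gamma$ in a \emph{long} position $j=-i$. Here
$\lambda_i$ is a power of the symmetry $\lambda$; all definitions are
in \S\S~2--4. The \emph{elementary conjugates} and \emph{elementary
commutators} are
$$ Z_{ij}(a,c)=T_{ji}(c)T_{ij}(a)T_{ji}(-c),\qquad
   Y_{ij}(a,b)=[T_{ij}(a),T_{ji}(b)]. $$
The starting point of the subject is the following unitary form of a
theorem of Stein, Tits and Vaserstein, see \cite[Proposition~5.1]{BV}.

\begin{oldtheorem}\label{STV}
The group $\EU(2n,I,\Gamma)$ is generated by the elements
$Z_{ij}(a,c)$, where $i\ne j$, $a\in(I,\Gamma)$ and $c\in(A,\Lambda)$.
\end{oldtheorem}

For quasi-finite rings, Hazrat, Vavilov and Zhang \cite{HVZ1,HVZ2}
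showed that the commutator of two such groups is generated by
elementary conjugates, elementary commutators, and a third family
$[T_{ij}(a),Z_{ij}(b,c)]$. Vavilov and Zhang then removed the third
family and reduced the second one. They did so for $\GL(n)$ over any
ring in \cite{VZ1}, for Chevalley groups in \cite{VZ2} and its
predecessor, and for unitary groups over any form ring in \cite{VZ}.

\subsection{The main theorem}
The result in question is \cite[Theorem~1]{VZ}.

\begin{The}\label{main}
Let $(I,\Gamma)$ and $(J,\Delta)$ be form ideals of an arbitrary form
ring $(A,\Lambda)$, and let $n\ge3$. Fix a short position $(h,k)$ and a
long position $(l,-l)$. Then $[\EU(2n,I,\Gamma),\EU(2n,J,\Delta)]$ is
generated, as a group, by
\begin{itemize}
\item $Z_{ij}(\xi,c)$, where $i\ne j$,
$\xi\in(I,\Gamma)\circ(J,\Delta)$ and $c\in(A,\Lambda)$;
\item $Y_{hk}(a,b)$ and $Y_{l,-l}(a,b)$, where $a\in(I,\Gamma)$ and
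$b\in(J,\Delta)$.
\end{itemize}
In short positions it suffices to take $\xi=ab$ and $\xi=ba$, with
$a\in I$, $b\in J$. In long positions it suffices to take
$\xi=\lambda_i\eta$, with $\eta$ one of the elements \eqref{add} below.
\end{The}

In \cite{VZ} the parameter $\xi$ is abbreviated to $ab$ or $ba$ in
all positions. In long positions this has to be read as above, see
\S~\ref{long}.

\subsection{Unrelativisation and centrality}
The proof also yields the next two results, which are
\cite[Theorems~2 and~5]{VZ}. The hypotheses are those of
Theorem~\ref{main}.

\begin{The}\label{unrel}
$[\EU(2n,I,\Gamma),\EU(2n,J,\Delta)]=
 [\FU(2n,I,\Gamma),\FU(2n,J,\Delta)]$.
\end{The}

\begin{The}\label{central}
Modulo $\EU(2n,(I,\Gamma)\circ(J,\Delta))$, this commutator subgroup is
central in $\EU(2n,A,\Lambda)$.
\end{The}

\subsection{The method}
The proof in \cite{VZ} consists of three calculations, each made
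separately for short and for long roots. They show that the $Y_{ij}$
are central modulo the product level (Lemmas~6 and~7 there), eliminate
the third family (Lemmas~8 and~9), and move $Y_{ij}$ to another
position (Lemmas~10 and~11). Theorem~\ref{STV} and a computation of
levels are quoted from earlier papers.

Here none of these three calculations is needed. Centrality is one
application of the three subgroup lemma. Once it is known, Weyl
elements change the position. The remaining ingredient is a set $S$ of
roots which contains no pair of opposite roots, but whose root
subgroups generate the whole elementary group. Opposite roots are the
only case not covered by the Chevalley commutator formula, and working
with $S$ avoids that case. In this way the third family never appears,
and we obtain the following sharper form of Theorem~\ref{STV}.

\begin{The}\label{few}
For $n\ge3$, the group $\EU(2n,I,\Gamma)$ is generated by
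$\FU(2n,I,\Gamma)$ and the elements $Z_{ij}(a,c)$, $a\in(I,\Gamma)$,
$c\in(A,\Lambda)$, in $n+3$ fixed positions. These are the positions
whose roots are opposite to the roots in \eqref{S}.
\end{The}

Several ideas come from earlier work. That elementary conjugates are
needed only for a set of roots without opposite pairs is due to van der
Kallen \cite{vdK} and Stepanov \cite{St}, see also \cite[\S~4]{LS}.
They use the roots of a unipotent radical. Our set generates the whole
group, and this is what makes the proof short. Reducing centrality to
the roots $\beta\ne\pm\alpha$, and using unipotent radicals normalised
by a rank one subgroup, are taken from the treatment of Chevalley
groups in \cite[\S~2]{VZ2}. Conjugation along special sets of roots is
developed systematically by Voronetsky \cite{Vo}. Lemma~\ref{level} is
a variant of the level computation in \cite[Lemmas~7 and~8]{HVZ1}. We
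use none of these results without proof.

\subsection{Organisation of the paper}
In \S\S~1--3 we fix notation and record standard consequences of the
Steinberg relations. Theorem~\ref{few} is proved in \S~4, centrality of
elementary commutators in \S~5, and Theorems~\ref{main}--\ref{central}
in \S~6. Two comments on the statement and the proof are in \S~7.

\section{Notation}

We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. We need the three
subgroup lemma for subgroups that are not necessarily normal.

\begin{Lem}\label{three}
Let $P,Q,R$ be subgroups of a group $G$, and let $N$ be normal in $G$.
If $[[Q,R],P]\le N$ and $[[R,P],Q]\le N$, then $[[P,Q],R]\le N$.
\end{Lem}

\begin{proof}
For $x\in P$, $y\in Q$, $z\in R$, the last two factors in the
Hall--Witt identity
$$ {}^x[[x^{-1},y],z]\cdot{}^z[[z^{-1},x],y]\cdot{}^y[[y^{-1},z],x]=1 $$
lie in $N$. So the generators of $[P,Q]$ commute with $R$ modulo $N$.
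\end{proof}

\section{Form rings and form ideals}

Let $A$ be an associative ring with $1$ and an involution
$c\mapsto\bar c$, and let $\lambda$ be a central element with
$\lambda\bar\lambda=1$. The pair $(A,\Lambda)$ is a \emph{form ring} if
$\Lambda$ is an additive subgroup such that
$$ \{c-\lambda\bar c\mid c\in A\}\subseteq\Lambda\subseteq
   \{c\in A\mid c=-\lambda\bar c\},\qquad
   \bar c\,\Lambda\,c\subseteq\Lambda\quad(c\in A). $$
For a two-sided ideal $I=\bar I$, let $\Gamma_{\min}(I)$ be the additive
group generated by all $x-\lambda\bar x$ and $\bar x\ell x$ with
$x\in I$, $\ell\in\Lambda$. The pair $(I,\Gamma)$ is a \emph{form ideal}
if $\Gamma$ is an additive subgroup such that
$\Gamma_{\min}(I)\subseteq\Gamma\subseteq I\cap\Lambda$ and
$\bar c\,\Gamma c\subseteq\Gamma$ for all $c\in A$.

Throughout, $\fa=(I,\Gamma)$ and $\fb=(J,\Delta)$ are arbitrary form
ideals. Their \emph{symmetrised product} is the form ideal
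$$ \fa\circ\fb=(IJ+JI,\ \Gamma\circ\Delta),\qquad
   \Gamma\circ\Delta=\Gamma_{\min}(IJ+JI)+{}^J\Gamma+{}^I\Delta. $$
Here ${}^J\Gamma$ is additively generated by the $\bar b\gamma b$ with
$b\in J$, $\gamma\in\Gamma$, and ${}^I\Delta$ is defined likewise.
Note that $\fa\circ\fb=\fb\circ\fa$ and $\fa\circ(A,\Lambda)=\fa$.

\begin{Lem}\label{param}
The additive group $\Gamma\circ\Delta$ is generated by the elements
\begin{equation}\label{add}
ab-\lambda\bar{ab},\qquad ba-\lambda\bar{ba},\qquad
\bar b\gamma b,\qquad \bar a\delta a,
\end{equation}
where $a\in I$, $b\in J$, $\gamma\in\Gamma$, $\delta\in\Delta$.
\end{Lem}

\begin{proof}
We only have to express $\bar x\ell x$ for $x\in IJ+JI$ and
$\ell\in\Lambda$. For $x=ab$ it equals $\bar b(\bar a\ell a)b$ with
$\bar a\ell a\in\Gamma$, and $x=ba$ is symmetric. For sums, use
$$ \bar{(x+y)}\,\ell\,(x+y)=\bar x\ell x+\bar y\ell y+(z-\lambda\bar z),
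   \qquad z=\bar x\ell y\in IJ+JI. \qedhere $$
\end{proof}

\section{Elementary unitary groups}

\subsection{Transvections and Steinberg relations}
From now on $n\ge3$. Indices run over $\pm1,\dots,\pm n$. We write $e$
for the identity matrix of degree $2n$ and $e_{ij}$ for the matrix
units. Put $\lambda_i=\bar\lambda$ for $i>0$ and $\lambda_i=1$ for
$i<0$. The elementary transvections are
\begin{align*}
T_{ij}(c)&=e+ce_{ij}-\lambda_i\bar\lambda_j\,\bar c\,e_{-j,-i}
  &&(j\ne\pm i,\ c\in A),\\
T_{i,-i}(c)&=e+ce_{i,-i} &&(c\in\lambda_i\Lambda).
\end{align*}
They generate the group $E=\EU(2n,A,\Lambda)$. For $\ell\in\Lambda$ we
abbreviate $T_{i,-i}(\lambda_i\ell)$ to $T_i(\ell)$. The Steinberg
relations \cite[\S~3]{BV}, which are checked by matrix multiplication,
then read as follows.
\begin{itemize}
\item[(R1)] $T_{ij}(c)=T_{-j,-i}(-\lambda_i\bar\lambda_j\bar c)$;
\item[(R2)] $T_{ij}(c)T_{ij}(d)=T_{ij}(c+d)$;
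\item[(R3)] $[T_{ij}(c),T_{hk}(d)]=e$, if $h\ne j,-i$ and $k\ne i,-j$;
\item[(R4)] $[T_{ij}(c),T_{jh}(d)]=T_{ih}(cd)$, if $|i|,|j|,|h|$ are
distinct;
\item[(R5)] $[T_{ij}(\lambda_ic),T_{j,-i}(d)]=T_i(cd-\lambda\bar{cd})$,
if $j\ne\pm i$;
\item[(R6)] $[T_i(\ell),T_{-i,j}(c)]=
T_{ij}(\lambda_i\ell c)\,T_{-j}(-\bar c\ell c)$, if $j\ne\pm i$.
\end{itemize}

\subsection{Root subgroups}
Let $\e_1,\dots,\e_n$ be the standard basis of $\mathbb R^n$, and put
$\e_{-i}=-\e_i$. To a position $(i,j)$, $i\ne j$, attach the root
$\alpha=\e_i-\e_j$. These roots form a system $\Phi$ of type
$\mathrm C_n$. In particular, two roots $\alpha,\beta$ with
$\beta\ne\pm\alpha$ are linearly independent. Put
$$ X_\alpha(\fa)=\{T_{ij}(a)\mid a\in\fa\},\qquad
   X_\alpha=X_\alpha((A,\Lambda)). $$
By (R1) and (R2) these are subgroups which depend only on $\alpha$, and
not on the position representing it.

\begin{Lem}\label{chev}
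If $\alpha+\beta\ne0$, then
$$ [X_\alpha(\fa),X_\beta(\fb)]\le
\big\langle X_{p\alpha+q\beta}(\fa\circ\fb)\mid
p,q\ge1,\ p\alpha+q\beta\in\Phi\big\rangle. $$
In particular, $[X_\alpha(\fa),X_\beta]$ lies in the group generated by
the corresponding subgroups $X_{p\alpha+q\beta}(\fa)$.
\end{Lem}

\begin{proof}
If (R3) does not apply, then by (R1) the roots can be represented by
positions $(i,j)$ and $(j,h)$, with $h\ne i$. Up to interchanging the
two subgroups, this is one of the cases (R4)--(R6). In each of them the
parameters on the right belong to $\fa\circ\fb$ by definition.
\end{proof}

\subsection{Weyl elements}
For $j\ne\pm i$ put $w_{ij}=T_{ij}(1)T_{ji}(-1)T_{ij}(1)\in E$.

\begin{Lem}\label{weyl}
Conjugation by $w_{ij}$ maps $X_\alpha(\fa)$ onto $X_{s\alpha}(\fa)$,
where $s$ is the reflection in $\e_i-\e_j$. Consequently, if $\alpha$
and $\beta$ have the same length, there is $w\in E$ such that
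${}^wX_{\pm\alpha}(\fa)=X_{\pm\beta}(\fa)$ for all $\fa$.
\end{Lem}

\begin{proof}
Let $\sigma=(i,j)(-i,-j)$. Then $w_{ij}=\sum_k u_ke_{\sigma k,k}$,
where $u_i=-1$, $u_{-i}=-\lambda_i\bar\lambda_j$,
$u_{-j}=\lambda_j\bar\lambda_i$, and $u_k=1$ otherwise. The $u_k$ are
central, $u_k\bar u_k=1$, and $u_k\lambda_k=u_{-k}\lambda_{\sigma k}$.
Hence conjugation by $w_{ij}$ sends $T_{hk}(c)$, $k\ne\pm h$, to
$T_{\sigma h,\sigma k}(u_h\bar u_kc)$, and $T_k(\ell)$ to
$T_{\sigma k}(\ell)$. The reflections $s$ generate all signed
permutations with an even number of sign changes. As $n\ge3$, these act
transitively on the roots of each length.
\end{proof}

\section{Relative subgroups}

We shorten $\FU(2n,I,\Gamma)$ to $F(\fa)$ and $\EU(2n,I,\Gamma)$ to
$E(\fa)$. Thus $F(\fa)$ is generated by all $X_\alpha(\fa)$, and
$E(\fa)$ is its normal closure in $E$. Put also
$$ F_\alpha(\fa)=\langle X_\beta(\fa)\mid\beta\ne\pm\alpha\rangle. $$
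Lemma~\ref{chev} shows that $X_\alpha$ and $X_{-\alpha}$ normalise
$F_\alpha(\fa)$, and that
\begin{equation}\label{stay}
{}^xX_\beta(\fa)\le F(\fa)\qquad
\text{if } x\in X_\gamma \text{ and } \beta+\gamma\ne0.
\end{equation}

\subsection{Levels}

\begin{Lem}\label{level}
For every root $\alpha$ one has
$X_\alpha(\fa\circ\fb)\le[F_\alpha(\fa),F_\alpha(\fb)]$.
\end{Lem}

\begin{proof}
Denote the right hand side by $M$. If $\alpha=\e_i-\e_h$ is short,
choose $j\ne\pm i,\pm h$. By (R4), $M$ contains $T_{ih}(ab)$ and
$T_{ih}(ba)$ for all $a\in I$, $b\in J$, as required.

Let $\alpha=2\e_k$ be long. By (R4), $M$ contains all short root
transvections of level $\fa\circ\fb$. Now (R5) with $i=k$ and (R6) with
$j=-k$ show that $M$ contains $T_k(\eta)$ for every $\eta$ in
\eqref{add}. It remains to apply Lemma~\ref{param}.
\end{proof}

We note two consequences. Taking $\fa=\fb=(A,\Lambda)$, and applying
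the lemma to $\alpha$ and to $-\alpha$, we get
\begin{equation}\label{omit}
E=\langle X_\beta\mid\beta\ne\pm\alpha\rangle
\qquad\text{for every }\alpha\in\Phi.
\end{equation}
Since $X_{-\alpha}$ normalises $[F_\alpha(\fa),F_\alpha(\fb)]$, we also
get
\begin{equation}\label{Zin}
Z_{ij}(\xi,c)\in[F(\fa),F(\fb)]
\qquad\text{for all }\xi\in\fa\circ\fb,\ c\in(A,\Lambda).
\end{equation}

\subsection{A generating set without opposite roots}
Consider the $n+3$ roots
\begin{equation}\label{S}
S=\{\e_1-\e_2,\ \dots,\ \e_{n-1}-\e_n,\ \e_n-\e_1,\ \
    \e_1+\e_2,\ \ -\e_2-\e_3,\ \ 2\e_1\}.
\end{equation}
Since $n\ge3$, no two of them are opposite.

\begin{Lem}\label{gen}
The subgroups $X_\gamma$, $\gamma\in S$, generate $E$.
\end{Lem}

\begin{proof}
Let $G$ be the group they generate. Applying (R4) along the cycle
$1,2,\dots,n,1$, we find that $G$ contains $X_{\e_i-\e_j}$, and hence
$w_{ij}$, for all distinct $i,j>0$. Conjugating $X_{\e_1+\e_2}$ and
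$X_{-\e_2-\e_3}$ by products of these $w_{ij}$ gives the remaining
short root subgroups. So $G$ contains all $w_{ij}$. Conjugating
$X_{2\e_1}$ then gives all long root subgroups.
\end{proof}

\subsection{Proof of Theorem~\ref{few}}
Let
$$ K=\big\langle\,{}^xF(\fa)\mid x\in X_\gamma,\ \gamma\in S\,\big\rangle. $$
By \eqref{stay}, $K$ is generated by $F(\fa)$ and the elements ${}^xt$
with $x\in X_\gamma$, $t\in X_{-\gamma}(\fa)$, $\gamma\in S$. These are
the generators in the theorem, so we have to prove that
\begin{equation}\label{K}
K=E(\fa).
\end{equation}
Clearly $F(\fa)\le K\le E(\fa)$. By Lemma~\ref{gen} it is therefore
enough to show that ${}^yK\le K$ whenever $y\in X_\delta$,
$\delta\in S$.

We have ${}^yF(\fa)\le K$ by definition. Consider a generator ${}^xt$
as above. If $\delta=\gamma$, then $yx\in X_\gamma$, so
${}^{yx}t\in K$. Otherwise $\delta\ne\pm\gamma$, \emph{because $S$ has
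no opposite roots}. Let $\Sigma$ be the set of roots in the open
half-plane $\mathbb R\gamma+\mathbb R_{>0}\delta$, and put
$$ U=\langle X_\beta\mid\beta\in\Sigma\rangle,\qquad
   V=\langle X_\beta(\fa)\mid\beta\in\Sigma\cup\{-\gamma\}\rangle. $$
If $\beta\in\Sigma$, $\beta'\in\Sigma\cup\{\pm\gamma\}$ and $p,q\ge1$,
then $p\beta+q\beta'$ lies in the same open half-plane. So by
Lemma~\ref{chev}, $X_\gamma$ normalises $U$, and $U$ normalises $V$.
Since $y\in U$ and $t\in V$, it follows that $u=x^{-1}yx\in U$ and
$$ {}^{yx}t={}^x({}^ut)\in{}^xV\le{}^xF(\fa)\le K. $$
This proves \eqref{K} and Theorem~\ref{few}. As $T_{ij}(a)=Z_{ij}(a,0)$,
Theorem~\ref{STV} follows as well. \qed

\section{Elementary commutators modulo the product level}

Put
$$ N=E(\fa\circ\fb),\qquad C_\alpha=[X_\alpha(\fa),X_{-\alpha}(\fb)]. $$
For $\alpha=\e_i-\e_j$, the group $C_\alpha$ is generated by the
elements $Y_{ij}(a,b)$ with $a\in\fa$, $b\in\fb$. By Lemma~\ref{chev},
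\begin{equation}\label{comm}
[X_\alpha(\fa),X_\beta(\fb)]\le N\qquad\text{if }\alpha+\beta\ne0.
\end{equation}

\begin{Lem}\label{cent}
For every root $\alpha$ one has $[C_\alpha,E]\le N$.
\end{Lem}

\begin{proof}
Let $P=X_\alpha(\fa)$, $Q=X_{-\alpha}(\fb)$ and $R=X_\beta$, where
$\beta\ne\pm\alpha$. Lemma~\ref{chev} gives $[R,P]\le F_\alpha(\fa)$ and
$[Q,R]\le F_\alpha(\fb)$. By \eqref{comm}, modulo $N$ the group
$F_\alpha(\fa)$ commutes with $Q$, and $F_\alpha(\fb)$ commutes with
$P$. Lemma~\ref{three} now yields $[C_\alpha,X_\beta]=[[P,Q],R]\le N$.
These $X_\beta$ generate $E$ by \eqref{omit}.
\end{proof}

\section{Unrelativisation}

\begin{proof}[Proof of Theorems~\ref{main}--\ref{central}]
Let $H$ be the group generated by the two families in
Theorem~\ref{main}. By \eqref{Zin},
$$ H\le[F(\fa),F(\fb)]\le[E(\fa),E(\fb)]. $$
By Theorem~\ref{few} applied to $\fa\circ\fb$, the first family
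generates $N$. So $H$ is generated by $N$ and two of the groups
$C_\alpha$, one for a short root and one for a long root. By
Lemma~\ref{cent}, $H/N$ is central in $E/N$, and in particular $H$ is
normal in $E$. Thus all three theorems will follow from the inclusion
$[E(\fa),E(\fb)]\le H$.

Since $H$ is normal, Lemma~\ref{weyl} shows that it contains every
$C_\alpha$. Together with \eqref{comm}, this means that $F(\fa)$ and
$F(\fb)$ commute modulo $H$.

Let $D$ consist of the elements of $E$ that centralise $E(\fa)$ modulo
$H$. It is a normal subgroup of $E$. Take $\beta\in S$ and
$t\in X_\beta(\fb)$. For $\gamma\in S$ and $x\in X_\gamma$ we have
$\beta+\gamma\ne0$, so $x^{-1}tx\in F(\fb)$ by \eqref{stay}. Hence
$$ [t,{}^xf]={}^x[x^{-1}tx,f]\in H\qquad\text{for all }f\in F(\fa). $$
The elements ${}^xf$ generate $E(\fa)$ by \eqref{K}, so $t\in D$. As $S$
contains roots of both lengths, Lemma~\ref{weyl} shows that $D$ contains
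$X_\beta(\fb)$ for every $\beta\in\Phi$. Being normal, $D$ contains
$E(\fb)$. This is the required inclusion.

Finally, $Z_{ij}(\xi+\xi',c)=Z_{ij}(\xi,c)Z_{ij}(\xi',c)$, so $\xi$ may
be restricted to additive generators. By Lemma~\ref{param}, this gives
the last assertion of Theorem~\ref{main}.
\end{proof}

\section{Final remarks}

\subsection{Elementary conjugates in long positions}\label{long}
A product of elements of $\Gamma$ and $\Delta$ need not lie in
$\Lambda$, so the expression $Z_{i,-i}(ab,c)$ is not defined in general.
In \cite{VZ} the first family serves as the generating set of
$E(\fa\circ\fb)$, and Theorem~\ref{main} is stated accordingly.

The literal reading fails even when it is defined. Take
$A=\mathbb F_2[t]/(t^2)$ with the trivial involution, $\lambda=1$,
$\Lambda=\{0,t\}$ and $\fa=\fb=(A,\Lambda)$. In long positions all
$Z_{i,-i}(ab,c)$ and $Y_{i,-i}(a,b)$ are trivial. The generators in
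short positions preserve the quadratic form $\sum_{i>0}v_iv_{-i}$ on
$A^{2n}$. The transvection $T_1(t)$ does not preserve it, although it
belongs to $[E,E]$ by Lemma~\ref{level}.

\subsection{What the proof uses}
Short and long roots are distinguished only in the preparatory
Lemmas~\ref{chev}--\ref{gen}. After those, the parameters of
transvections play no part in the argument. In particular, we do not
need the congruences of \cite[Theorem~6]{VZ}, which transfer ring
elements from one argument of $Y_{ij}$ to the other. They carry
information beyond Theorem~\ref{main}, and are not reproved here.

\end{document}
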